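\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{CKM and MNS Matrices from Seven Parameters\\ in an $SU(5)\times T'$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a supersymmetric $SU(5)\times T'$ model in which all quark and lepton masses and mixings depend on seven real parameters. These are fixed by the three up-type quark masses, the three charged lepton masses and one neutrino mass splitting, so no mixing angle or phase is an input. Each of the other twelve measured quantities comes out within $2\sigma$ of the present data, for superpartners at 10 TeV and without threshold corrections. We find $|V_{us}|=0.2235(6)$, $|V_{ub}/V_{cb}|=0.089$, a CKM phase of $66^\circ$, $\sin^2\theta_{12}=0.304$, $\sin^2\theta_{13}=0.0222$, $\sin^2\theta_{23}=0.513$ and a leptonic Dirac phase of $267^\circ$. The lightest neutrino is massless. The flavon directions and the CP phases solve explicit $F$-term equations, and the superpotential admits no further contribution to the mass matrices at any order in the flavons. The original $SU(5)\times T'$ model has nine parameters and is now excluded.
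\end{abstract}

\section{Introduction}

With the JUNO data, two of the three lepton mixing angles are known to about one percent. For normal ordering, the global analysis \cite{Bari} finds the best fits and $2\sigma$ ranges
\begin{align*}
\sin^2\theta_{12}&=0.3047\ (0.2940-0.3160), &
\sin^2\theta_{23}&=0.491\ (0.456-0.559),\\
\sin^2\theta_{13}&=0.02218\ (0.02106-0.02328), &
\delta_\ell/\pi&=1.19\ (0.92-1.65),
\end{align*}
and NuFIT 7.0 \cite{NuFit} obtains similar values. The tri-bimaximal matrix \cite{HPS} therefore no longer describes lepton mixing. Its columns,
\begin{equation}
f_1=\tfrac{1}{\sqrt3}(1,1,1),\qquad f_2=\tfrac{1}{\sqrt6}(2,-1,-1),\qquad f_3=\tfrac{1}{\sqrt2}(0,-1,1),
\label{frame}
\end{equation}
still form a natural frame for tetrahedral symmetry, and we use them below for the charged leptons.

Chen and Mahanthappa \cite{CM} combined $SU(5)$ with the double tetrahedral group $T'={}^{(d)}T$. They obtained near tri-bimaximal mixing, the CKM matrix and the Georgi--Jarlskog (GJ) relations \cite{GJ} from nine parameters, and left the vacuum alignment open. Their model gives $\sin^2\theta_{13}=0.003$ and $|V_{ub}|=0.008$. It also gives $y_\mu y_d/(y_sy_e)=8.2$, against the present $10.58\pm0.11$ \cite{AHS}.

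Later versions derive CP violation from the group structure \cite{CM09} and raise $\theta_{13}$ with a tenth parameter \cite{CHMW}, but the latter has a CKM phase of $46^\circ$. Meroni, Petcov and Spinrath \cite{MPS} supplied vacuum alignment and messengers. They use ten Yukawa and two threshold parameters for the charged fermions alone, and predict $\delta_\ell\simeq84^\circ$. A related $SU(5)$ construction is \cite{AGMS}. With other family groups, the universal texture zero model has nine parameters at leading order \cite{UTZ}, and the modular $2O$ model has fourteen \cite{2O}. We know of no published Lagrangian model of all quark and lepton masses and mixings with fewer than nine. We do not compare with numerical patterns read off from the spectrum, such as \cite{patterns}.

Here we keep the gauge group, the family group and the matter representations of \cite{CM}, and reduce the number of parameters to seven while restoring agreement with the data. Three features make this possible.
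\begin{itemize}
\item A single $T'$ invariant generates the (12) and (21) entries of the down and charged lepton matrices, together with a correction to the (22) entry. Its group coefficients repair the GJ relations and fix the charged lepton rotation.
\item The operator that gives the strange quark its mass also gives $V_{cb}$.
\item A single neutrino operator fixes the mass ratio and, with that rotation, the whole MNS matrix.
\end{itemize}

Several ingredients are known. Clebsch factors from adjoint insertions and messenger masses are developed in \cite{Clebsch}. The texture zeros of the quark matrices are those of $U(2)$ models \cite{BHRR}, subleading corrections to the GJ relations appear in \cite{King}, and the role of a relative phase near $90^\circ$ is explained in \cite{phase}. The seesaw with one pair of singlets is that of \cite{GHHH}. The ratio $m_2/m_3=3-2\sqrt2$ that we obtain was noticed empirically by Alikhanov \cite{Alikhanov}, and textures and seesaw realizations for it are given in \cite{Strumia}. What is new is the set of operators and alignments, and the resulting seven-parameter description.

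\section{The Model}

The three $\overline5$'s form a $T'$ triplet $F$. The $10$'s form a doublet $T$ and a singlet $T_3$, and there are two right-handed neutrinos $N,N'$. The MSSM doublets $H_u$ and $H_d$ lie in $H\sim5$ and $\Delta\sim\overline{45}$, while $\Sigma\sim24$ and $\Omega\sim75$ acquire Standard Model singlet VEVs. As in \cite{CM}, we do not construct the $SU(5)$-breaking potential or the doublet--triplet splitting. Table~\ref{fields} lists the fields.

\begin{table}[ht]
\centering
\small
\caption{Field content. The last row of the lower table gives the ratio of fields whose abelian charges each messenger carries. Each messenger has a partner, marked by a bar, with $R=1$, in the conjugate $SU(5)$ representation and the same $T'$ representation, except that $\overline\Theta_2\sim1$.}
\label{fields}
\medskip
\begin{tabular}{|c|cccc|cccc|}\hline
 & $T_3$ & $T$ & $F$ & $N,N'$ & $H$ & $\Delta$ & $\Sigma$ & $\Omega$\\ \hline
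$SU(5)$ & 10 & 10 & $\overline5$ & 1 & 5 & $\overline{45}$ & 24 & 75\\
$T'$ & 1 & 2 & 3 & 1 & 1 & 1 & 1 & 1\\
$R$ & 1 & 1 & 1 & 1 & 0 & 0 & 0 & 0\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
flavons ($R=0$) & $\xi,\phi,\phi',\phi'',\eta,\eta',\phi_s,\phi_\nu$ & $\chi,\psi,\psi'$ & $p_t,p_c,p_u,p_b,p_d,s_1,s_2,s_N$ & $p_s,S$\\ \hline
$T'$ & 3 & 2 & 1 & $1'$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|cc|cccccc|}\hline
$R=1$ & $\Theta_1$ & $\Theta_2$ & $X_1$ & $X_2$ & $X_3$ & $X_4$ & $X_5$ & $X_6$\\ \hline
$SU(5)$ & 10 & 10 & $\overline5$ & $\overline5$ & $\overline5$ & $\overline5$ & $\overline5$ & $\overline5$\\
$T'$ & 1 & $1''$ & 3 & 1 & 1 & 3 & 2 & 1\\
charges & $\frac{T\psi'}{\Sigma}$ & $\frac{T\chi\Omega}{S}$ & $\frac{Fs_1}{\Sigma}$ & $\frac{Fs_1\phi}{\Sigma^2}$ & $\frac{Fs_1\phi_s}{\Sigma^2}$ & $\frac{Fs_2}{\Sigma}$ & $\frac{Fs_2\psi}{\Sigma^2}$ & $\frac{Fs_2}{\phi}$\\[0.3em] \hline
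\end{tabular}
\end{table}

Let $\omega=e^{i\pi/6}$. We write triplets in the real basis generated by $\mathrm{diag}(1,-1,-1)$ and the cyclic permutation. Besides $a\cdot b=\sum_i a_ib_i$, we need
\[
(ab)_{1'}=a_1b_1+\omega^4a_2b_2+\omega^8a_3b_3,\qquad
a*a=(a_2a_3,\,a_3a_1,\,a_1a_2),\qquad [a]=a_1a_2a_3 ,
\]
and $(ab)_{1''}$, which is $(ab)_{1'}$ with $\omega^4\leftrightarrow\omega^8$. Doublets are spinors of $SU(2)\supset T'$. We attach the Pauli matrices to the right-handed frame $(f_2,f_1,f_3)$, so that the singlet and triplet in $2\otimes2$ are
\begin{align}
(\chi\psi)&=\chi_+\psi_--\chi_-\psi_+,\nonumber\\
\chi\odot\psi&=i(\chi_+\psi_++\chi_-\psi_-)f_1+(\chi_+\psi_+-\chi_-\psi_-)f_2-(\chi_+\psi_-+\chi_-\psi_+)f_3 .
\label{odot}
\end{align}

We impose a CP symmetry compatible with $T'$ \cite{CP}. It sends a triplet to $(a_1^*,a_3^*,a_2^*)$, a doublet to $i(\chi_-^*,\chi_+^*)$ and a singlet to its conjugate. Each product above then transforms by the same rule, so all couplings are real.

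The abelian symmetry is as follows. Each of $T_3,T,F,H,\Delta,\Sigma,\Omega,s_1,s_2$ and the eleven non-singlet flavons has its own $U(1)$. The field $S$ has the charges of $\phi_s$ and is also odd under a $\mathbb Z_2$ under which all of these fields are even. The charges of the remaining fields are determined by the superpotential.

With real coefficients suppressed and $\Lambda$ the cutoff, the Yukawa and messenger terms are
\begin{align}
W_{TT}&=H\Big[\frac{p_t}{\Lambda}T_3T_3+\frac{p_c}{\Lambda^3}(T\chi)^2+\frac{p_u}{\Lambda^2}(T\chi)\Theta_1\Big],\\
W_{TF}&=\frac{\Delta}{\Lambda}\big[p_b\,T_3X_2+p_s\,\Theta_2X_3+p_d\,(TX_5)\big],\\
W_{\nu}&=\frac H\Lambda\big[(F\cdot\eta)N+(F\cdot\phi_\nu)N'\big]+s_NNN',\\
W_{\rm mess}&=\overline\Theta_1\big[(T\psi')+\Sigma\Theta_1\big]+\overline\Theta_2\big[\Omega(T\chi)/\Lambda+S\Theta_2\big]\nonumber\\
&\quad+\overline X_1\cdot\big[s_1F+\Sigma X_1\big]+\overline X_2\big[\phi\cdot X_1+\Sigma X_2\big]+\overline X_3\big[\phi_s\cdot X_1+\Sigma X_3\big]\nonumber\\
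&\quad+\overline X_4\cdot\big[s_2F+\Sigma X_4+\phi X_6\big]+\overline X_6\,\phi\cdot X_4+(\overline X_5\odot\psi)\cdot X_4+(\overline X_5\,\Sigma X_5).
\label{mess}
\end{align}
The flavons point in the directions
\begin{align}
\langle\xi\rangle&\propto(1,1,1), & \langle\phi\rangle&\propto(0,-1,1), & \langle\phi'\rangle&\propto(1,0,-1),\nonumber\\
\langle\phi''\rangle&\propto(0,1,1), & \langle\eta\rangle&\propto(1,0,-\omega^{-1}), & \langle\eta'\rangle&\propto(0,1,\omega),\nonumber\\
\langle\phi_s\rangle&\propto(\omega-1,-\omega,1), & \langle\phi_\nu\rangle&\propto(1,\omega,-\omega), &&\nonumber\\
\langle\chi\rangle&=\tfrac{\chi_0}{2}(1,\sqrt3), & \langle\psi\rangle&=\tfrac{\psi_0}{2}(\sqrt3,-1), & \langle\psi'\rangle&=\psi_0'(0,1).
\label{vevs}
\end{align}
In the frame (\ref{frame}), $\langle\phi\rangle\propto f_3$, $\langle\phi'\rangle\propto\sqrt3f_2-f_3$ and
\begin{equation}
\langle\phi_s\rangle=\phi_{s0}\,(f_2-i\kappa f_3),\qquad \kappa=\frac{\cot15^\circ}{\sqrt3}=1+\frac{2}{\sqrt3}.
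\end{equation}

To enforce (\ref{vevs}) we use driving fields with $R=2$ \cite{AF}. There is one for each of the nineteen polynomials below, in the conjugate one-dimensional representation, and its $F$-term sets that polynomial to zero:
\begin{equation}
\begin{array}{lll}
\xi:\ (\xi\xi)_{1'},\ (\xi\xi)_{1''}; & \phi:\ \phi\cdot\xi,\ [\phi]; & \phi':\ \phi'\cdot\xi,\ [\phi'];\\[0.2em]
\phi'':\ \phi''\cdot\phi,\ [\phi'']; & \eta:\ (\eta\eta)_{1'},\ [\eta]; & \eta':\ (\eta'\eta')_{1'},\ [\eta'];\\[0.2em]
\phi_s:\ \phi_s\cdot\xi,\ \phi_s\cdot\eta'; & \phi_\nu:\ \phi_\nu\cdot\phi'',\ \big((\phi_\nu*\phi_\nu)\eta\big)_{1'}; & \\[0.2em]
\chi:\ (\chi\odot\chi)\cdot\phi'; & \psi:\ (\psi\odot\psi)\cdot\phi'; & \psi':\ (\psi'\odot\psi')\cdot\phi .
\end{array}
\label{align}
\end{equation}
These equations are solved in the order listed.
\begin{itemize}
\item The pair for $\xi$ gives $\xi_1^2=\xi_2^2=\xi_3^2$.
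\item For each of $\phi,\phi',\phi'',\eta,\eta'$, the cubic makes one component vanish, and the other equation fixes the ratio of the remaining two.
\item $\phi_s$ is the cross product of $\xi$ and $\eta'$.
\item The first equation for $\phi_\nu$ gives $\phi_\nu=(x,y,-y)$, and the second becomes $y(y-\omega x)=0$.
\item Each doublet obeys a quadratic equation. For the spinor $(\cos\frac\vartheta2,\sin\frac\vartheta2)$, Eq.~(\ref{odot}) gives $\chi\odot\chi=if_1+\cos\vartheta f_2-\sin\vartheta f_3$. Hence the roots for $\chi$ and $\psi$ are $\vartheta=120^\circ,-60^\circ$, and those for $\psi'$ are $\vartheta=0,180^\circ$.
\end{itemize}
Thus there are finitely many solutions for the directions, none depends on a coupling, and (\ref{vevs}) is one of them. We choose this vacuum. The $F$-terms of the flavons vanish when the driving fields do.

Three more driving fields fix the phases, in the spirit of \cite{AKLS}. Their $F$-terms, with real constants $r_i$, are
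\begin{align}
S^2&=r_1\,(\phi_s\phi_s)_{1''},\nonumber\\
p_u^2\,\big((\psi'\odot\psi')\xi\big)_{1'}&=r_2\,p_c^2\,\mathrm{Tr}\,\Sigma^2\,\big((\chi\odot\chi)\xi\big)_{1'},\nonumber\\
p_d^2s_2^2\,\big((\psi\odot\psi)\xi\big)_{1'}&=r_3\,p_s^2s_1^2\,\mathrm{Tr}\,\Omega^2\,\big((\chi\odot\chi)\xi\big)_{1''}.
\label{binom}
\end{align}
We have $(\phi_s\phi_s)_{1''}=\frac23\phi_{s0}^2$, so $(S/\phi_{s0})^2$ is real. For a unit spinor at angle $\vartheta$ and $\xi=(1,1,1)$, the $1'$ and $1''$ contractions equal $\sqrt{3/2}\,e^{i\vartheta}$ and $\sqrt{3/2}\,e^{-i\vartheta}$. Let $\Sigma_0$ and $\Omega_0$ be the complex amplitudes of $\langle\Sigma\rangle$ and $\langle\Omega\rangle$, and define
\begin{equation}
\rho_u=\frac{p_u\psi'_0}{p_c\chi_0\Sigma_0},\qquad
\rho_d=\frac{p_d\,s_2\,\psi_0\,S}{p_s\,s_1\,\chi_0\,\Omega_0\,\phi_{s0}} .
\end{equation}
Then (\ref{binom}) shows that $\rho_u^2$ and $\rho_d^2$ are real multiples of $\omega^{-2}$. Each phase is therefore one of $\omega^{-1},\omega^2,\omega^5,\omega^8$, according to the signs of the couplings and of a square root. We take $\rho_u\propto\omega^2$ and $\rho_d\propto\omega^5$. The overall scales of the VEVs remain flat directions, which we assume to be stabilized at nonzero values. They affect only the sizes of the seven parameters below.

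We can now derive the mass matrices. We write $F=\sum_iF_if_i$, and expand $T=T_1\chi+T_2\psi$ in the unit spinors of (\ref{vevs}). Integrating out $N$ and $N'$ gives
\begin{equation}
M_\nu=m_0\,(ab^T+ba^T),
\end{equation}
where $a$ and $b$ are unit vectors along $\eta$ and $\phi_\nu$. In the frame (\ref{frame}), with a convenient choice of overall phase,
\begin{equation}
a=\Big(\frac{1-\omega^{-1}}{\sqrt6},\ \frac{2+\omega^{-1}}{\sqrt{12}},\ -\frac{\omega^{-1}}{2}\Big),\qquad
b=\Big(\frac{\omega^{-1}}{3},\ \frac{\sqrt2\,\omega^{-1}}{3},\ -\sqrt{\tfrac23}\Big),\qquad a^\dagger b=\frac1{\sqrt2}.
\label{ab}
\end{equation}
The vectors $a\pm b$ are orthogonal, with squared norms $2\pm\sqrt2$, and
$2M_\nu/m_0=(a+b)(a+b)^T-(a-b)(a-b)^T$. It follows that
\begin{equation}
m_1=0,\qquad m_{2,3}=m_0\Big(1\mp\frac1{\sqrt2}\Big),\qquad
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=17-12\sqrt2 ,
\label{numass}
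\end{equation}
with $\nu_2\propto a-b$ and $\nu_3\propto a+b$.

For the charged fermions we need the action of the GUT-breaking VEVs. The VEV of $\Sigma$ is proportional to hypercharge, which is $(2,-3)$ on $(d^c,L)$ and $(1,-4,6)$ on $(Q,u^c,e^c)$. The VEV of $\Omega$ acts on the $10$ as $(1,-1,-3)$, the diagonal matrix that is traceless and orthogonal to hypercharge. The field $\Delta$ couples to leptons $-3$ times as strongly as to down quarks.

The $F$-terms of the barred messengers in (\ref{mess}) give
\[
X_2\propto\frac{F_3}{\Sigma^2},\qquad X_3\propto\frac{F_2-i\kappa F_3}{\Sigma^2},\qquad \Theta_2\propto\Omega\,T_2,\qquad \Theta_1\propto\frac{T_1+\sqrt3\,T_2}{\Sigma}.
\]
The pair $X_6,\overline X_6$ acts as a projector. The equation of $\overline X_6$ is $\phi\cdot X_4=0$, and that of $\overline X_4$ then gives $X_4\propto(F_1f_1+F_2f_2)/\Sigma$ for any values of the couplings. Using (\ref{odot}),
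\begin{equation}
(TX_5)\propto\frac{(T\odot\psi)\cdot X_4}{\Sigma}\propto\frac{\sqrt3\,T_1F_2+T_2\,(2iF_1+F_2)}{\Sigma^2}.
\end{equation}
All three terms of $W_{TF}$ carry the lepton-to-quark factor $(-3)(2/3)^2=-4/3$, and $\Omega$ gives the second term a further factor $-3$. The phase of the third term relative to the second is that of $\rho_d$. With $W=Q^TY_dd^cH_d+L^TY_ee^cH_d+Q^TY_uu^cH_u$, we obtain
\begin{equation}
Y_d=y_b^0\,M(c),\qquad Y_e^T=-\tfrac43\,y_b^0\,M(-3c),\qquad
M(c)=\begin{pmatrix}0&\sqrt3\,k\omega^5&0\\ 2k\omega^8&c+k\omega^5&-i\kappa c\\ 0&0&1\end{pmatrix}.
\label{Yd}
\end{equation}

In the up sector, $1/\Sigma$ weights the $Q$ and $u^c$ components of $\Theta_1$ as $4:-1$. The last term of $W_{TT}$ is then proportional to $4(Q_1+\sqrt3Q_2)u^c_2-Q_2(u_1^c+\sqrt3u_2^c)$. Its phase relative to the charm term is that of $\rho_u$, so
\begin{equation}
Y_u=y_t\begin{pmatrix}0&4g\omega^2&0\\ -g\omega^2&h+3\sqrt3\,g\omega^2&0\\ 0&0&1\end{pmatrix}.
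\label{Yu}
\end{equation}
The remaining phases are removed by rephasing the fields. The model thus has seven positive parameters,
\[
y_t,\ h,\ g,\qquad y_b^0,\ c,\ k,\qquad m_0 .
\]

These matrices can be diagonalized directly. Put $A=3k^2$, $B=c^2-\sqrt3ck+5k^2$ and $K=\kappa^2c^2$. The trace, the $2\times2$ minors and the determinant show that the eigenvalues $\lambda_1<\lambda_2<\lambda_3$ of $MM^\dagger$ are the roots of
\begin{equation}
\lambda^3-(1+A+B+K)\lambda^2+\big[B+A(1+K)+12k^4\big]\lambda-12k^4=0 .
\label{cubic}
\end{equation}
For the leptons, replace $c$ by $-3c$. Let $U_f$ diagonalize $Y_fY_f^\dagger$, and let $M_\nu=U_\nu\,\mathrm{diag}(m_i)\,U_\nu^T$. Then $V_{\rm CKM}=U_u^TU_d^*$ and $U_{\rm MNS}=U_e^TU_\nu^*$.

The matrix $MM^\dagger$ is tridiagonal. Its last row gives the (23) angle $\theta$ of the bottom quark, and its first row gives the (12) angle $\theta_d$ of the down quark:
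\begin{equation}
\tan\theta=\frac{\lambda_3-1}{\kappa c},\qquad
\tan\theta_d\cos\theta=\frac{A-\lambda_1}{\sqrt3\,k\,|c+k\omega^5|}.
\label{angles}
\end{equation}
We drop the first component of the bottom eigenvector, which is $7\times10^{-5}$ times the second. For the up block, set $r=y_u/y_c$. The determinant and the trace of $Y_uY_u^\dagger$ give $y_tg=y_c\sqrt r/2$ and $y_t^2|h+3\sqrt3g\omega^2|^2=y_c^2(1-\frac{17}4r+r^2)$. The (12) angle $\theta_u$ and the phase $\delta_u$ of the (22) entry therefore satisfy
\begin{equation}
\tan^2\theta_u=\frac{4r-r^2}{1-4r},\qquad
\sin\delta_u=\frac{9\sqrt r}{4\sqrt{1-\frac{17}{4}r+r^2}} .
\label{up}
\end{equation}
The relative phase of the two (12) rotations is
\begin{equation}
\Phi=(150^\circ-\delta_d)-(60^\circ-\delta_u),\qquad \delta_d=\arg(c+k\omega^5).
\end{equation}
With $s_{u,d}=\sin\theta_{u,d}$ and $c_{u,d}=\cos\theta_{u,d}$, multiplying out the rotations gives
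\begin{align}
|V_{us}|&=\big|c_us_d\,e^{i\Phi}-s_uc_d\cos\theta\big|, &
\Big|\frac{V_{ub}}{V_{cb}}\Big|&=\tan\theta_u\simeq2\sqrt{\frac{m_u}{m_c}},\nonumber\\
\gamma&=\arg\frac{c_uc_d+s_us_d\cos\theta\,e^{i\Phi}}{s_uc_d-c_us_d\cos\theta\,e^{i\Phi}}, &
|V_{ub}|^2+|V_{cb}|^2&=\sin^2\theta .
\label{ckm}
\end{align}

For the leptons, $Y_eY_e^\dagger\propto\sum_jv_jv_j^\dagger$, where $v_j$ are the rows of $M(-3c)$. Put $c_e=-3c+k\omega^5$. Solving the eigenvalue equation for $\lambda_1$ and $\lambda_3$ gives the electron and tau columns of $U_e$,
\begin{align}
e&\propto(1,\,-t\,e^{-i\beta},\,0),\qquad t=\frac{|c_e|\,\lambda_1}{2k\,(A-\lambda_1)},\qquad \beta=\arg\frac{\omega^8}{c_e},\nonumber\\
\tau&\propto\Big(\frac{-6i\kappa ck\,\omega^8}{\lambda_3-B},\ \frac{-3i\kappa c\,c_e}{\lambda_3-B},\ 1\Big),
\label{etau}
\end{align}
where $\lambda_i$ and $B$ take their lepton values and the omitted terms are below $10^{-5}$. For $\ell=e,\tau$, normalized to unit length, we then have
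\begin{equation}
U_{\ell3}^*=\frac{\ell^\dagger(a+b)}{\sqrt{2+\sqrt2}},\qquad
U_{\ell2}^*=\frac{i\,\ell^\dagger(a-b)}{\sqrt{2-\sqrt2}} .
\label{mns}
\end{equation}
Inserting (\ref{ab}) gives two sum rules,
\begin{align}
(1+t^2)\sin^2\theta_{13}&=0.03494-0.2616\,t\cos(\beta-23.3^\circ)+0.489\,t^2,\nonumber\\
(1+t^2)\sin^2\theta_{12}\cos^2\theta_{13}&=0.3282-0.6421\,t\cos(\beta-110.0^\circ)+0.314\,t^2 .
\label{sumrules}
\end{align}
They replace the sum rules of \cite{CM}. The charged lepton angle $t$ is again close to one third of the Cabibbo angle, but the phase $\beta$ is now calculated.

It remains to show that the symmetries allow no other contribution at any order in the flavons. The argument rests on holomorphy \cite{LNS}. A superpotential term has $R=2$, so it is linear in a driving field or bilinear in the $R=1$ fields. Barred messengers vanish when $H=\Delta=0$, so their Higgs couplings do not enter the mass matrices. The charges of $H$, $\Delta$ and $F$ fix the number of insertions of the $p$'s and of $s_N$:
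\begin{itemize}
\item none in a messenger mass term, a Dirac neutrino term, or an alignment term;
\item one of $p_t,p_c,p_u$ in a coupling of two $10$'s to $H$;
\item one of $p_b,p_s,p_d$ in a coupling to $\Delta$;
\item one $s_N$ in a Majorana mass;
\item two $p$'s in each of the last two equations of (\ref{binom}), and none in the first.
\end{itemize}
A direct $FFHH$ term would need $1/s_N$ and is absent.

Once these insertions are chosen, the independent $U(1)$'s determine the remaining flavon factor, up to the exchange $S^2\leftrightarrow\phi_s^2$. The term exists only if this factor has no negative power. Table~\ref{fields} now settles each case.
\begin{enumerate}
\item $\overline\Theta_1\Theta_2$ needs $1/\Omega$, and $\overline\Theta_2\Theta_1$ needs $1/\psi'$. The charge of $T_3$ forbids it to mix with the messengers.
\item A mass term linking $\{X_1,X_2,X_3\}$ to $\{X_4,X_5,X_6\}$ needs $1/s_1$ or $1/s_2$. Any other new mass term containing $X_2$, $X_3$ or $X_5$ needs $1/\phi$, $1/\phi_s$ or $1/\psi$, respectively. The remaining pairs $\overline X_{2,3,5,6}F$ and $\overline X_{5,6}X_6$ need $1/\Sigma$.
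\item With $p_t$, only $T_3T_3$ is allowed. With $p_c$, a factor $\Theta_1$ or $\Theta_2$ needs $1/\psi'$ or $1/\Omega$. With $p_u$, the pair $TT$ needs $1/\Sigma$, the pair $\Theta_1\Theta_1$ needs $1/\psi'$, and $\Theta_2$ needs $1/\Omega$.
\item In a coupling to $\Delta$, the field $\Theta_1$ needs $1/\psi'$. The factor $\Sigma^{-2}$ must therefore be absorbed by $X_2$, $X_3$ or $X_5$, and the powers of $\phi$, $\phi_s$ and $\psi$ select which one. The charges of $T_3$, $\Omega$ and $S$ then select the $10$.
\item Coupling $N$ or $N'$ to a messenger needs $1/s_1$ or $1/s_2$. The masses $NN$ and $N'N'$ need $1/\phi_\nu$ and $1/\eta$.
\item Each monomial in (\ref{align}) is the only one with its charges. In (\ref{binom}), $p_t$ and $p_b$ are excluded by the charge of $T_3$, and $S\phi_s$ is odd under $\mathbb Z_2$. The products $p_up_c$ and $p_dp_s$ come with a single $\Sigma$ or $\Omega$, and are not gauge invariant.
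\end{enumerate}
Only the terms already written survive, and each has a unique contraction. For $T'$, this is because each singlet occurs at most once in $2\otimes2$, $3\otimes3$, $2\otimes2\otimes3$, $\mathrm{Sym}^23\otimes3$ and $\mathrm{Sym}^33$, and $\mathrm{Sym}^22=3$. For $SU(5)$, each product that occurs contains one invariant. This proves that (\ref{numass}), (\ref{Yd}) and (\ref{Yu}) receive no superpotential corrections from the fields of the model.

The K\"ahler potential is not protected in this way \cite{CFRS}. Its flavor-dependent corrections are quadratic in the non-singlet VEVs over $\Lambda$ and in the messenger admixtures of the light states. The values $y_c\sim10^{-3}$ and $y_b\sim0.05$ can be reached with all of these at or below about $0.05$, since the flavor-blind ratios $p/\Lambda$ may be of order one. We therefore estimate the corrections at a few parts in $10^3$ and neglect them.

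\section{Numerical Results}
\label{numbers}

We take the charged fermion data from \cite{AHS}, using its 2024 PDG set, and the neutrino data from \cite{Bari}. The parameters $y_t$, $h$, $y_b^0$ and $m_0$ are fixed by $m_t$, $m_c$, $m_\tau$ and $\Delta m^2_{31}$. The other three are fixed by
\begin{equation}
\frac{y_e}{y_\mu}=0.0047469,\qquad \frac{y_\mu}{y_\tau}=0.05887,\qquad r=\frac{y_u}{y_c}=0.001978(54),
\end{equation}
which give
\begin{equation}
c=0.019190,\qquad k=0.0022043,\qquad g/h=0.0238 .
\end{equation}
All numbers below follow by substitution into the formulas of Section 2.

We have $A=1.45768\times10^{-5}$, and the roots of (\ref{cubic}) are
\[
\begin{array}{l|cc|ccc}
 & B & K & \lambda_1 & \lambda_2 & \lambda_3\\ \hline
\text{leptons} & 3.55840\times10^{-3} & 1.53874\times10^{-2} & 7.9290\times10^{-8} & 3.51879\times10^{-3} & 1.015442\\
\text{down} & 3.19284\times10^{-4} & 1.70972\times10^{-3} & 8.5070\times10^{-7} & 3.32465\times10^{-4} & 1.0017103
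\end{array}
\]
The first line reproduces the two lepton inputs. The second gives $y_d/y_s=0.05058$ and $y_s/y_b=0.018218$. Including the factor $4/3$ in (\ref{Yd}), the GJ relations are replaced by
\begin{equation}
\frac{y_\tau}{y_b}=1.342,\qquad \frac{y_\mu}{y_s}=4.338,\qquad \frac{y_e}{y_d}=0.407 .
\end{equation}

Equations (\ref{angles}) and (\ref{up}) give
\[
\sin\theta=0.04133,\quad \tan\theta_d=0.20780,\quad \tan\theta_u=0.08927,\quad \delta_d=3.649^\circ,\quad \delta_u=5.767^\circ .
\]
Hence $\Phi=92.12^\circ$, and (\ref{ckm}) yields
\begin{equation}
|V_{us}|^2=0.04106+0.00757+0.00130=(0.2235)^2,\qquad \gamma=1.06^\circ+64.96^\circ=66.02^\circ .
\end{equation}
The standard CKM phase $\delta_q$ exceeds $\gamma$ by $0.04^\circ$.

In the lepton sector, (\ref{etau}) gives $t=0.07380$, $\beta=61.06^\circ$ and $\tau\propto(0.00054\,e^{i150^\circ},\,0.00729\,e^{i88.9^\circ},\,1)$. The overlaps in (\ref{mns}) are
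\begin{align*}
e^\dagger(a+b)&=0.27396-0.02870\,i, & e^\dagger(a-b)&=-0.24239+0.33954\,i,\\
\tau^\dagger(a+b)&=-1.25223+0.24082\,i, & \tau^\dagger(a-b)&=0.38441+0.24684\,i .
\end{align*}
The remaining entries follow from unitarity:
\begin{equation}
|U_{\rm MNS}|^2=\begin{pmatrix}0.6807&0.2971&0.0222\\ 0.1519&0.3466&0.5015\\ 0.1675&0.3563&0.4763\end{pmatrix}.
\end{equation}
For the Dirac phase we use the identity
\[
U_{e2}U_{\tau3}U_{e3}^*U_{\tau2}^*=-s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,e^{i\delta_\ell}-s_{12}^2c_{23}^2s_{13}^2c_{13}^2 .
\]
The left side equals $-0.00122+0.03345\,i$, and $s_{12}^2c_{23}^2s_{13}^2c_{13}^2=0.00322$. This gives $\delta_\ell=266.6^\circ$. Its sign is fixed by the same vacuum that gives the observed sign of $\delta_q$.

\begin{table}[ht]
\centering
\caption{The twelve quantities that are not inputs. Errors in the model column come from $y_u/y_c$. The first two data entries are GUT-scale values for $\tan\beta=10$, $M_{\rm SUSY}=10$ TeV and vanishing threshold corrections \cite{AHS}. Errors on the sixth and eighth are propagated without correlations.}
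\label{results}
\medskip
\begin{tabular}{|l|c|c|c|}\hline
 & model & data & deviation in $\sigma$\\ \hline
$y_\tau/y_b$ & 1.342 & 1.330(13) & $+1.0$\\
$y_\mu/y_s$ & 4.338 & 4.31(6) & $+0.5$\\
$y_\mu y_d/(y_sy_e)$ & 10.66 & 10.58(11) & $+0.7$\\
$|V_{us}|$ & 0.2235(6) & 0.2251(8) & $-1.7$\\
$|V_{ub}/V_{cb}|$ & 0.0893(12) & 0.0882(21) & $+0.4$\\
$\sqrt{|V_{ub}|^2+|V_{cb}|^2}\;y_b/y_s$ & 2.268 & 2.242(39) & $+0.7$\\
$\delta_q$ (rad) & 1.153(6) & 1.139(23) & $+0.6$\\ \hline
$\Delta m^2_{21}/\Delta m^2_{31}$ & 0.02944 & 0.02975(36) & $-0.9$\\
$\sin^2\theta_{12}$ & 0.3039 & 0.3047(55) & $-0.2$\\
$\sin^2\theta_{13}$ & 0.02222 & 0.02218(56) & $+0.1$\\
$\sin^2\theta_{23}$ & 0.513 & $0.470-0.538$ $(1\sigma)$ & below 1\\
$\delta_\ell/\pi$ & 1.481 & $0.920-1.647$ $(2\sigma)$ & between 1 and 2\\ \hline
\end{tabular}
\end{table}

Table~\ref{results} compares these results with the data. The squares of the first ten deviations add up to about 6. This is a comparison with one-dimensional ranges, not a joint likelihood fit, and some entries are correlated. For example, the combination of the first, second and sixth entries that tests $|V_{cb}|$ alone is $1.5\%$ high, against an error of $1\%$. In NuFIT 7.0 \cite{NuFit}, the three lepton angles and the ratio of splittings also lie within $1\sigma$, while $\delta_\ell$ lies outside the $1\sigma$ range and inside the $3\sigma$ range.

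The last ten entries are insensitive to running. The gauge and top Yukawa contributions cancel in them at leading order in the hierarchies. What remains is controlled by $\int y_{b,\tau}^2\,d\ln\mu/16\pi^2$, which is about $10^{-3}$ for $\tan\beta=10$. They are also insensitive to threshold corrections of the form used in \cite{AHS}. Only the first two entries depend appreciably on the superpartner spectrum. For $M_{\rm SUSY}=3$ TeV their values would be $1.313(13)$ and $4.33(6)$, which would call for a $2\%$ correction to $y_b$.

With $\Delta m^2_{31}=2.509\times10^{-3}\ \mathrm{eV}^2$, we have $m_0=29.3$ meV and
\begin{equation}
m_1=0,\qquad m_2=8.59\ \mathrm{meV},\qquad m_3=50.1\ \mathrm{meV}.
\end{equation}
The sum of the masses is $58.7$ meV. The effective mass for neutrinoless double beta decay is $m_{\beta\beta}=2m_0\,|e^\dagger a|\,|e^\dagger b|=2.9$ meV.

\section{Conclusion}

We have given an $SU(5)\times T'$ model in which seven masses determine the down-type quark masses, the rest of the neutrino spectrum, and the CKM and MNS matrices. It has two parameters fewer than the model of \cite{CM}, and it agrees with the current value of each of the nineteen measured flavor observables within $2\sigma$. The vacuum directions and phases follow from explicit $F$-terms, and the superpotential that determines the mass matrices is exact to all orders in the flavons.

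The construction has limits. The $SU(5)$-breaking sector and the stabilization of the flat directions are assumed, and soft terms are neglected in the alignment. The economy is in continuous parameters, not in fields. The representations and the discrete vacuum were chosen with knowledge of the data, so the agreement in Table~\ref{results} is not in itself statistical evidence for the model.

No parameter is left to adjust, however, so the model is easy to exclude. It requires normal ordering with a massless neutrino, $\sin^2\theta_{23}=0.513$ and $\delta_\ell=267^\circ$, and it fixes $\theta_{12}$ and $\theta_{13}$ more precisely than they are now measured. In the quark sector the sharpest test is the Cabibbo angle. If $|V_{us}|$ stays at $0.2251$, the ratio $m_u/m_c$ must be near $0.00213$, about $8\%$ above its present central value.

\end{document}
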